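\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zi}{Z_{\mathrm{Ising}}}
\newcommand{\Zt}{Z_{\mathrm{tree}}}
\newcommand{\Gext}{G^{\mathrm{ext}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ising model and spanning trees partition functions:\\ arbitrary graphs, arbitrary couplings, and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the squared Ising partition function of a finite graph $G=(V,E)$, with arbitrary real coupling constants, as $2^{|V|}$ times a partition function of spanning quasi-trees of $G$ extended by a root. In positive genus there is one identity for each spin structure. For an s-embedded planar graph the sum is over spanning trees, and the weights are local functions of the embedding. The critical isoradial case is de Tili\`ere's identity, without its absolute value. We then show that the complex boundary weights of that identity cannot be replaced by positive ones given by a continuous local rule. A positive formula does exist, for all planar ferromagnets, with bipolar orientations in place of spanning trees.
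\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph with real coupling constants $J=(J_e)_{e\in E}$, and let $\Zi(G,J)$ be its Ising partition function. Let $\Gext$ be obtained by joining vertices of $G$ to a root $r$. When $G$ is planar and isoradial and $J$ is critical, de Tili\`ere \cite{dT} proved that $\Zi(G,J)^2$ is $2^{|V|}$ times the modulus of a weighted sum over spanning trees of $\Gext$. Edges of $G$ carry Kenyon's weights \cite{Ke}, which equal $\sinh 2J_e$, and dual trees contribute complex phases along the boundary.

Our main result removes isoradiality, criticality and planarity. Here is an informal version; see Theorem~\ref{thm:main} and Proposition~\ref{prop:exist} for the precise one.

\begin{thm}\label{thm:intro}
Let $G$ be embedded in a closed oriented surface, and let $Z_\eps(G,J)$ be the Ising partition function in a spin structure $\eps$, which is $\Zi(G,J)$ in the planar case. Every nowhere vanishing solution of the propagation equation on $\Gext$ defines local weights $\tau$, with $\tau_{(x,y)}\tau_{(y,x)}=\sinh^2 2J_{xy}$ on edges of $G$, such that
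\[
Z_\eps(G,J)^2=2^{|V|}\sum_{T}(-1)^{g(T)}\prod_{(x,y)\in T}\tau_{(x,y)}\prod_{(u,v)\in T^*}\tau_{(u,v)}.
\]
The sum is over spanning quasi-trees $T$ of $\Gext$, with genus $g(T)$ and dual $T^*$. A suitable extension and solution exist for all $G$, $J$ and $\eps$. For a planar ferromagnet without cut vertex, $\Gext$ can be taken planar, and the sum is then over spanning trees.
\end{thm}

The weights are explicit for Chelkak's s-embeddings \cite{Ch}. For the Ising model on a Delaunay circle pattern \cite{BCL,Lis}, the sum is, up to an explicit factor, the determinant of a M\"obius covariant Hermitian Laplacian (Corollary~\ref{cor:delaunay}).

One would also like the weights to be positive. Theorems~\ref{thm:nogo} and~\ref{thm:pos} address this, and may be summarized as follows.

\begin{thm}\label{thm:intro2}
No positive boundary weights that depend locally and continuously on the embedding make the identity of \cite{dT} true, even for rectangles of the square lattice. On the other hand, for every planar ferromagnet without cut vertex, $\Zi(G,J)^2$ is $2^{|V|}$ times a sum over bipolar orientations of $G$, with positive weights that are local functions of an s-embedding.
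\end{thm}

\begin{rem}
Toroidal versions of the critical identity are proved in \cite{BdT10,dT13,Ci12}. It was extended to off-critical $Z$-invariant couplings on the torus in \cite{BdTR}. The closest earlier result is \cite{dT21}: for $Z$-invariant couplings on a finite isoradial graph with plus boundary conditions, the squared partition function is proportional to the modulus of a massive Laplacian determinant. All these results require an isoradial graph. Cimasoni \cite{Ci12} showed that in genus at least two, the critical twisted Kac--Ward and Laplacian determinants are never proportional. Theorem~\ref{thm:intro} avoids this obstruction by using quasi-trees.
\end{rem}

As in \cite{dT}, we start from the bipartite dimer representation of the squared partition function, and conjugate its Kasteleyn matrix so that rows sum to zero; see also \cite{KS} for this use of a null vector. The rest of the argument of \cite{dT} relies on planar duality. We replace it by a weighted form of the last-exit argument behind the BEST theorem \cite{BEST}, which does not involve the surface. The positive formula comes from transforming the Kasteleyn matrix into a rigidity matrix.

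\medskip
\noindent\textbf{Outline of the paper}
\begin{itemize}
\item \underline{Section \ref{sec:dimers}}. Corners, spin structures and the dimer representation.
\item \underline{Section \ref{sec:statement}}. Extended graphs, weights, and precise statements.
\item \underline{Section \ref{sec:proof}}. Proof of the identity of Theorem~\ref{thm:intro}.
\item \underline{Section \ref{sec:spinors}}. Solutions of the propagation equation, and the geometric corollaries.
\item \underline{Sections \ref{sec:bipolar} and \ref{sec:nogo}}. Proofs of the two halves of Theorem~\ref{thm:intro2}.
\end{itemize}

\section{Squared Ising partition function and bipartite dimers}\label{sec:dimers}

Throughout, $G$ is finite, connected and loopless, with at least one edge; multiple edges are allowed. It is cellularly embedded in a closed oriented surface $\Sigma$ of genus $g$. This amounts to choosing a cyclic order of the edges at each vertex.

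\subsection{Corners and spin structures}

A \emph{corner} is the sector between two consecutive edges at a vertex. Corners are the edges of the \emph{quad-graph}, which joins each vertex to its incident faces and has one quadrangle for each edge of $G$.

Given an edge $e=xy$, let $u$ and $v$ be the faces to the right and to the left of $(x,y)$. The quadrangle of $e$ is $x,u,y,v$ in counterclockwise order, with sides
\[
c_1=xu,\qquad c_2=xv,\qquad c_3=yv,\qquad c_4=yu .
\]
These letters denote positions around $e$, and two of them may refer to the same object. Exchanging $x$ and $y$ also exchanges $u$ and $v$, $c_1$ and $c_3$, and $c_2$ and $c_4$. \emph{Every formula at an edge of $G$ is meant for both labelings.} For a function $Y$ on corners we write $Y_j=Y(c_j)$.

The \emph{medial graph} has the edges of $G$ as vertices and the corners as arcs, directed counterclockwise around the vertices of $G$. Thus $c_1,c_3$ enter $e$ and $c_2,c_4$ leave it. There are four \emph{turns} at $e$, each going around one vertex of the quadrangle:
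\[
t_x:c_1\to c_2,\qquad t_u:c_1\to c_4,\qquad t_y:c_3\to c_4,\qquad t_v:c_3\to c_2 .
\]
A \emph{spin structure} $\eps$ gives a sign $\eps_a$ to each turn $t_a$, so that the product of the signs is $-1$ at every edge, around every vertex, and around every face. Up to flipping all turns into and out of a corner, there are $4^g$ spin structures.

\subsection{The Kasteleyn matrix}

The Ising partition function is $\Zi(G,J)=\sum_{\sigma\in\{\pm1\}^V}\exp\bigl(\sum_{e=xy}J_e\sigma_x\sigma_y\bigr)$. Define $\vt_e\in(-\frac\pi2,\frac\pi2)$ by $\tan\vt_e=\sinh2J_e$, and a matrix $K$ indexed by corners by
\begin{equation}\label{eq:K}
(KY)(c_1)=Y_1-\eps_x\cos\vt_e\,Y_2-\eps_u\sin\vt_e\,Y_4 .
\end{equation}
The two rows of $K$ at $e$ read $(Y_1,Y_3)^t-U_e(Y_2,Y_4)^t$, where $U_e$ is an orthogonal $2\times2$ matrix.

Split each corner into a row vertex and a column vertex joined by an edge, and add one edge for each turn. This gives the bipartite graph $G^Q$ of \cite{dT}. The conditions on $\eps$ say exactly that $K$ is a Kasteleyn matrix of $G^Q$. The following result is in \cite{Du,BdT14} for $g=0$. In general it is the Kac--Ward formula of \cite{Ci10} combined with \cite[Section~3]{Ci15}.

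\begin{thm}\label{thm:dimers}
Classes of spin structures $\eps$ are in bijection with quadratic refinements $q_\eps$ of the intersection form on $H_1(\Sigma;\mathbb Z/2)$, in such a way that
\[
Z_\eps(G,J):=2^{|V|}\prod_{e\in E}\cosh J_e\sum_{\gamma\text{ even subgraph}}(-1)^{q_\eps(\gamma)}\prod_{e\in\gamma}\tanh J_e
\]
satisfies
\[
Z_\eps(G,J)^2=\frac{2^{|V|}\det K}{\prod_{e\in E}\cos\vt_e},\qquad
\Zi(G,J)=2^{-g}\sum_{[\eps]}(-1)^{\mathrm{Arf}(q_\eps)}Z_\eps(G,J).
\]
In particular $Z_\eps=\Zi$ when $g=0$.
\end{thm}

\section{Statement of the results}\label{sec:statement}

\subsection{Extended graphs and quasi-trees}

An \emph{extension} $\Gext$ of $G$ has one more vertex $r$ and at least one \emph{root edge} $xr$. Each root edge is inserted in a corner of $G$, and the cyclic order at $r$ is arbitrary. These cyclic orders define the faces and the dual graph of $\Gext$. The extension is \emph{planar} if $G$ is planar and the root edges are drawn without crossings in its outer face. The graph of \cite{dT} is the planar extension with one root edge in each outer corner. We fix a corner $c_0=rs$ at the root.

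A \emph{quasi-tree} is a spanning subgraph $T$ of $\Gext$ whose regular neighborhood has connected boundary. If this neighborhood has genus $g(T)$, then by Euler's formula $T$ has $|V|+2g(T)$ edges. Let $T^*$ consist of the duals of the edges not in $T$.

Follow the boundary from $c_0$, keeping $T$ on the left. It passes twice, in opposite directions, along each edge of $T$ and of $T^*$. We orient each of these edges in the direction of the \emph{second} passage. For weights $\tau$ on oriented edges and oriented dual edges, set
\[
\Zt(\Gext,\tau)=\sum_{T}(-1)^{g(T)}\prod_{(x,y)\in T}\tau_{(x,y)}\prod_{(u,v)\in T^*}\tau_{(u,v)} .
\]
For a planar extension, $T$ is a spanning tree oriented towards $r$, and $T^*$ is its dual tree oriented towards $s$. This is the sum considered in \cite{dT}.

\subsection{Spinors and the main result}

A \emph{spinor} is a nowhere vanishing complex function $X$ on the corners of $\Gext$ not incident to $r$, which satisfies the \emph{propagation equation} \cite{Me,Ch} at every edge $e$ of $G$:
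\begin{equation}\label{eq:prop}
X_1=\eps_x\cos\vt_e\,X_2+\eps_u\sin\vt_e\,X_4 .
\end{equation}
Nothing is required at root edges. A spinor defines four complex angles at each edge of $G$, by
\[
e^{i\alpha_x}=\eps_x\frac{X_2}{X_1},\qquad e^{-i\alpha_u}=\eps_u\frac{X_4}{X_1},
\]
and one at each root edge $xr$, by $e^{i\alpha_x}=X_2/X_1$.

Since $\eps$ is a spin structure, the angles around a vertex of $G$ sum to $\pi$ modulo $2\pi$, and so do the four angles at an edge of $G$. We choose determinations making all these sums equal to $\pi$, first for the angles $\alpha_x$ and then for the angles $\alpha_u$. The weights are
\begin{equation}\label{eq:tau}
\begin{aligned}
&\tau_{(x,y)}=\sinh(2J_e)\,e^{\frac i2(\alpha_v-\alpha_u)},&&\tau_{(u,v)}=e^{\frac i2(\alpha_x-\alpha_y)}&&\text{at an edge $e=xy$ of $G$},\\
&\tau_{(x,r)}=2\sin\tfrac{\alpha_x}2,\quad\tau_{(r,x)}=0,&&\tau_{(u,v)}=\tau_{(v,u)}^{-1}=e^{\frac i2\alpha_x}&&\text{at a root edge $xr$}.
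\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
For all real coupling constants, every spin structure, every extension and every spinor,
\[
Z_\eps(G,J)^2=2^{|V|}\,\Zt(\Gext,\tau).
\]
\end{thm}

\begin{prop}\label{prop:exist}
A spinor exists in each of the following cases.
\begin{enumerate}
\item $G$, $J$ and $\eps$ are arbitrary, and every corner of $G$ contains one root edge. One can then take $\tau_{(x,y)}=\sinh 2J_e$ and $\tau_{(u,v)}=1$ at all edges of $G$.
\item $G$, $\eps$ and the extension are arbitrary, and $J$ lies outside a proper analytic subset of $\mathbb R^E$.
\item $G$ is planar without cut vertex, all $J_e$ are positive, and the extension is planar with $r$ adjacent to at least two vertices.
\end{enumerate}
\end{prop}

In case 1 the spinor is explicit, but the extension is in general not planar. In cases 2 and 3 the spinor is found by solving a linear system. When the model is given geometrically, as in \cite{dT}, there is nothing to solve.

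\subsection{Tangential quadrilaterals and circle patterns}

A simple quadrilateral, possibly non-convex, is \emph{tangential} if it contains a circle tangent to the lines of its four sides. Consider a planar extension. A \emph{tangential realization} places the vertices of $G$ and the dual vertices of $\Gext$ in $\CC$, with the two ends of each corner distinct, so that:
\begin{itemize}
\item for each $e\in E$, $xuyv$ is a counterclockwise tangential quadrilateral, with half-angles denoted by $\theta_x,\theta_u,\theta_y,\theta_v$;
\item the half-angles sum to $\pi$ around each bounded face of $G$, and around each vertex not adjacent to $r$.
\end{itemize}
At a root edge $xr$, let $2\theta_x$ be the angle from $u-x$ to $v-x$, with determinations such that the half-angles around $x$ sum to $\pi$. The coupling constants $J_e>0$ of the realization are those of an s-embedding \cite{Ch}:
\begin{equation}\label{eq:J}
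\sinh^2 2J_e=\frac{\sin\theta_x\sin\theta_y}{n_e^2},\qquad\text{where } n_e=\sqrt{\sin\theta_u\sin\theta_v}.
\end{equation}

\begin{cor}\label{cor:tang}
For a tangential realization, $\Zi(G,J)^2=2^{|V|}\Zt(\Gext,\tau)$, where at edges of $G$
\[
\tau_{(x,y)}=\frac{\sin\theta_x}{n_e}\,e^{\frac i2(\theta_v-\theta_u)},\qquad
\tau_{(u,v)}=\frac{\sin\theta_u}{n_e}\,e^{\frac i2(\theta_x-\theta_y)},
\]
and at root edges $\tau$ is given by \eqref{eq:tau} with $\alpha_x=\theta_x-\frac i2\log\frac{|v-x|}{|u-x|}$.
\end{cor}

When all corners have length one, the quadrilaterals are rhombi. The weights at edges of $G$ are then $\tan\theta_x$ and $1$, and the boundary weights are $2\sin\frac{\theta_x}2$ and $e^{\pm i\theta_x/2}$. This is the main theorem of \cite{dT}, without the absolute value.

Kites give a second case where the formula simplifies. Let $\mathcal P\subset\CC$ be a set of at least four points, no three on a line and no four on a circle. Let $G$ be the adjacency graph of its Delaunay triangles, and let $R_x$ be the circumradius of the triangle $x$. For a Delaunay edge $(u,v)$, let $\theta_x$ and $\theta_y$ be the opposite angles in the triangles to its left and to its right, with the value $0$ outside the convex hull. Set
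\[
\tanh J_{xy}=\sqrt{\tan\tfrac{\theta_x}2\tan\tfrac{\theta_y}2},\qquad
w_{(u,v)}=\frac{e^{i\theta_x}+e^{-i\theta_y}}{|u-v|}.
\]
These are the coupling constants of \cite{BCL,Lis}. Lis proved that they are critical on infinite patterns under regularity assumptions. Let $\cL_{\mathcal P}$ be the matrix indexed by $\mathcal P$ with entries $-w_{(u,v)}$ on Delaunay edges, no other off-diagonal entries, and zero row sums. A superscript $(s)$ on a matrix means that row and column $s$ are deleted.

\begin{cor}\label{cor:delaunay}
The matrix $\cL_{\mathcal P}$ is Hermitian positive semidefinite, and for every $s\in\mathcal P$,
\[
\Zi(G,J)^2=\frac{2^{|V|}\det\cL_{\mathcal P}^{(s)}}{\prod_{x}R_x\,\prod_{uv}|w_{(u,v)}|},
\]
where the last product is over unoriented Delaunay edges. If $0\in\mathcal P$ and $\mathcal P'=\{0\}\cup\{1/z:z\in\mathcal P,\ z\ne0\}$, then
\[
\det\cL_{\mathcal P'}^{(0)}=\det\cL_{\mathcal P}^{(0)}\prod_{z\in\mathcal P\setminus\{0\}}|z|^2 .
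\]
\end{cor}

Thus an inversion multiplies the Ising partition function by an explicit product, although it changes the coupling constants. The operator $\cL_{\mathcal P}$ resembles the K\"ahler operator of David and Eynard \cite{DE}, in which triangles are weighted by a different power of the circumradius.

\subsection{Positive weights}

Consider rectangles of the square lattice, placed in the plane at any angle, with the extension of \cite{dT} and the critical coupling $\sinh2J=1$. A \emph{positive local rule} gives a weight $\tau_e>0$ to each edge of $\Gext$, and a weight $\tau_{(u,v)}>0$ to each oriented dual edge, so that for some $\rho<\infty$:
\begin{itemize}
\item weights at distance more than $\rho$ from the boundary have Kenyon's value $1$;
\item each weight depends only on the Euclidean $\rho$-neighborhood of its edge, up to translation, a root edge being located at its endpoint in $G$;
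\item the weights vary continuously when the rectangle is rotated.
\end{itemize}
The weights of \cite{dT} have all these properties except positivity.

\begin{thm}\label{thm:nogo}
No positive local rule satisfies $\Zi(G,J)^2=2^{|V|}\Zt(\Gext,\tau)$ for all large rectangles, however the dual roots $s$ are chosen.
\end{thm}

Now let $G$ be planar, and let $x_0\neq y_0$ be vertices of its outer face. Let $G^+$ be obtained by drawing an edge $e_0=x_0y_0$ in that face, and \emph{assume that $G^+$ has no cut vertex}. The quadrangle of $e_0$ is $x_0u_0y_0v_0$. The other vertices of the quad-graph of $G^+$ are called \emph{inner}; by Euler's formula there are $|E|-1$ of them.

A \emph{bipolar orientation} $\cO$ is an acyclic orientation of $G$ whose only source is $x_0$ and whose only sink is $y_0$. For an inner vertex $a$, let $\theta_a(\cO)$ be the sum of the half-angles at $a$ of the edges that leave $a$, if $a$ is a vertex of $G$, or of the edges directed clockwise around $a$, if $a$ is a face.

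\begin{thm}\label{thm:pos}
Let all $J_e$ be positive. There is a tangential realization with coupling constants $J$ whose quadrilaterals tile a rhombus with vertices $x_0,u_0,y_0,v_0$. For any such tiling, if $\Theta$ is the half-angle of the rhombus at $x_0$, then
\[
\Zi(G,J)^2=2^{|V|}\,\frac{2(1+\cos\Theta)}{\prod_{e\in E}n_e}\sum_{\cO}\ \prod_{a\text{ inner}}\sin\theta_a(\cO),
\]
and every term of the sum is positive.
\end{thm}

Since $\Zi/2$ is multiplicative over blocks, this applies block by block to every planar ferromagnet.

\begin{rem}
Take $G^+=K_4$ and $\sinh2J=1$. The tiling consists of a square surrounded by four trapezoids. There are two bipolar orientations, each of weight $\sin^4\frac{3\pi}8$, and $\prod_en_e=\sqrt2/16$. The formula gives $64(1+\sqrt2)^3$, in agreement with the high temperature expansion.
\end{rem}

\section{From the Kasteleyn matrix to quasi-trees}\label{sec:proof}

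\subsection{A matrix with unit row sums}

Let $\tilde K$ be the square matrix indexed by the corners of $\Gext$ not incident to $r$, with rows \eqref{eq:K} at edges of $G$, and $(\tilde KY)(c_1)=Y_1-Y_2$ at root edges $xr$. Eliminating $Y_1$ with such a row merges two corners, and the pivot is $1$. Hence $\det\tilde K=\det K$.

Given a spinor, assign a weight $p_a$ to each turn $t_a$ of the medial graph of $\Gext$:
\begin{equation}\label{eq:p}
\begin{aligned}
&p_x=\cos\vt_e\,e^{i\alpha_x},\quad p_u=\sin\vt_e\,e^{-i\alpha_u}&&\text{at an edge of $G$},\\
&p_x=e^{i\alpha_x},\quad p_u=1-e^{i\alpha_x},\quad p_r=1,\quad p_v=0&&\text{at a root edge $xr$}.
\end{aligned}
\end{equation}
Let $P(c,c')$ be the weight of the turn $c\to c'$, or $0$ if there is none. By \eqref{eq:prop}, every row of $P$ sums to one.

\begin{lem}\label{lem:P}
We have $\det(I-P)^{(c_0)}=\det K$.
\end{lem}

\begin{proof}
From a corner at $r$, the matrix $P$ leads only to the next corner at $r$. So $(I-P)^{(c_0)}$ is block triangular, and the block of the corners at $r$ is unitriangular. The other block is $\operatorname{diag}(X)^{-1}\tilde K\operatorname{diag}(X)$.
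\end{proof}

\subsection{Weighted Euler tours}

\begin{lem}\label{lem:best}
Consider a directed graph in which every vertex has two incoming and two outgoing arcs, and fix an arc $c_0$. Let $P$ be a complex matrix indexed by arcs, supported on pairs of consecutive arcs, whose rows sum to one. Then
\[
\det(I-P)^{(c_0)}=\sum_{\text{Euler tours}}\ \prod_{\text{vertices }e}P(\text{second turn at }e),
\]
where the tours are closed and start with $c_0$.
\end{lem}

\begin{proof}
A tour uses each arc once, so both sides are affine in each row of $P$. It therefore suffices to treat matrices with entries in $\{0,1\}$. Such a matrix is a map $f$ sending each arc to one of its two successors.

If every orbit of $f$ reaches $c_0$, then $P^{(c_0)}$ is nilpotent and the left-hand side is $1$. Otherwise $f$ has a cycle avoiding $c_0$, and the left-hand side is $0$.

A tour has weight $1$ if it obeys the following two rules, and weight $0$ otherwise.
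\begin{itemize}
\item At a vertex where the two incoming arcs have different images, follow $f$.
\item At a vertex where both have the same image $c$, leave by the other arc at the first visit, and by $c$ at the second.
\end{itemize}
Start with $c_0$ and apply the rules until they produce $c_0$ again. Distinct incoming arcs produce distinct outgoing arcs, so no arc is repeated before that time. The right-hand side is $1$ if this walk uses all arcs, and $0$ otherwise.

Suppose the walk uses all arcs. For $c\neq c_0$, the arc $f(c)$ is either $c_0$ or comes after $c$ in the walk. Hence every orbit reaches $c_0$.

Suppose instead that the walk misses an arc $c$. It then never produces $f(c)$. Indeed, under the first rule this would require using $c$, and under the second it would require a second visit. So $f(c)$ is also missed, and in particular $f(c)\ne c_0$. Iterating, the orbit of $c$ never reaches $c_0$.
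\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

Apply Lemma~\ref{lem:best} to the medial graph of $\Gext$. At each edge $e$, a tour makes either the turns $t_u,t_v$, which run along $e$, or the turns $t_x,t_y$, which run along its dual. Let $T$ be the set of edges of the first kind. For any choice of $T$, these turns trace the boundary of a regular neighborhood of $T$. Tours are therefore in bijection with quasi-trees.

By our choice of orientations, an edge $(x,y)\in T$ contributes $p_u$ to the weight of the tour, and a dual edge $(u,v)\in T^*$ contributes $p_x$.

Set $m_e=\cos\vt_e\,e^{\frac i2(\alpha_x+\alpha_y)}$ at edges of $G$, and $m_e=e^{\frac i2\alpha_x}$ at root edges. Compare \eqref{eq:p} with \eqref{eq:tau}, using $\alpha_x+\alpha_u+\alpha_y+\alpha_v=\pi$ and $1-e^{i\alpha}=-2ie^{i\alpha/2}\sin\frac\alpha2$. In every case an oriented edge of $T$ contributes $-i\,m_e\tau$, and an oriented edge of $T^*$ contributes $m_e\tau$.

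The angles around each vertex of $G$ sum to $\pi$, so $\prod_em_e=i^{|V|}\prod_{e\in E}\cos\vt_e$. Moreover $i^{|V|}(-i)^{|V|+2g(T)}=(-1)^{g(T)}$. With Lemma~\ref{lem:P}, this gives
\[
\det K=\Bigl(\prod_{e\in E}\cos\vt_e\Bigr)\Zt(\Gext,\tau),
\]
and Theorem~\ref{thm:dimers} ends the proof. \qed

\section{Construction of spinors}\label{sec:spinors}

\subsection{Arbitrary graphs}

At a single edge, the two equations \eqref{eq:prop} have a solution of modulus one with $\alpha_x=\alpha_y=\vt_e$ and $\alpha_u=\alpha_v=\frac\pi2-\vt_e$. Indeed, these angles sum to $\pi$, and $\cos\vt\,e^{i\vt}+\sin\vt\,e^{-i(\pi/2-\vt)}=1$. We call it the \emph{rhombus solution}.

\begin{proof}[Proof of Proposition~\ref{prop:exist}, cases 1 and 2]
In case 1, equations at different edges involve different corners. Take the rhombus solution at each edge, and adjust the determinations at the root edges.

In case 2, choose a root edge, lying in a corner $b$ of $G$. When $K$ is invertible, put $X(c)=K^{-1}(c,b)$ on all pieces into which root edges cut the corner $c$. Then subtract $1$ on the pieces of $b$ that follow the chosen root edge. The resulting function satisfies \eqref{eq:prop}. It remains to see that none of its values vanishes identically in $J$.

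At $J=0$, the matrix $K$ has one block $I-N$ for each vertex, where $N$ is a signed cyclic permutation of size $d$ with $N^d=-I$. The inverse block is $\frac12(I+N+\dots+N^{d-1})$, and all its entries are $\pm\frac12$. This settles the corners at the vertex of $b$.

For another corner $c$, take a simple path $e_1,\dots,e_k$ from the vertex of $c$ to that of $b$. In the Neumann series of $K^{-1}$ at $J=0$, the only contribution to the coefficient of $\vt_{e_1}\cdots\vt_{e_k}$ in $K^{-1}(c,b)$ crosses these edges once each, in order. The coefficient is thus $\pm2^{-k-1}\neq0$.
\end{proof}

\subsection{From tangential quadrilaterals to spinors}\label{sec:geom}

\begin{proof}[Proof of Corollary~\ref{cor:tang}]
For a corner $c=xu$ put $X(c)=\sqrt{u-x}$, choosing the roots so that $X_2/X_1$ has argument $\theta_x$ at each root edge. At edges of $G$, define $\eps$ so that $\eps_xX_2/X_1$ has argument $\theta_x$ and $\eps_uX_4/X_1$ has argument $-\theta_u$.

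The angle sums show that the product of the signs is $-1$ at each edge, vertex and bounded face of $G$. It is then $-1$ at the outer face too, by Euler's formula. So $\eps$ is a spin structure, and we may take $\Re\alpha=\theta$.

If the inscribed circle has radius one, a side $ab$ of the quadrilateral has length $\sin(\theta_a+\theta_b)/(\sin\theta_a\sin\theta_b)$. Put
\[
A=\sin(\theta_x+\theta_u)=\sin(\theta_y+\theta_v),\qquad B=\sin(\theta_x+\theta_v)=\sin(\theta_y+\theta_u).
\]
Then $AB=\sin\theta_x\sin\theta_y+\sin\theta_u\sin\theta_v$. So \eqref{eq:J} gives $\cos^2\vt_e=\sin\theta_u\sin\theta_v/(AB)$ and $\sin^2\vt_e=\sin\theta_x\sin\theta_y/(AB)$. Since $|X|^2$ is the side length, we get
\begin{equation}\label{eq:sines}
\cos\vt_e\,e^{i\alpha_x}=\frac{\sin\theta_u}{A}\,e^{i\theta_x},\qquad
\sin\vt_e\,e^{-i\alpha_u}=\frac{\sin\theta_x}{A}\,e^{-i\theta_u}.
\end{equation}
The right-hand sides sum to $1$, which is \eqref{eq:prop}. Substituting \eqref{eq:sines} in \eqref{eq:tau} gives the stated weights.
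\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delaunay}]
Take one root edge for each edge of the convex hull, so that the dual of $\Gext$ is the Delaunay triangulation. Place each triangle at its circumcenter. The Delaunay condition $\theta_x+\theta_y<\pi$ makes each quadrilateral a counterclockwise kite, with $\theta_u=\theta_v=\frac12(\pi-\theta_x-\theta_y)$. These half-angles sum to $\pi$ around each interior point of $\mathcal P$, and the three half-angles at $x$ are the angles of the triangle. We thus have a tangential realization, and \eqref{eq:J} gives the stated couplings.

Since $|u-v|=2R_x\sin\theta_x$, at all edges, root edges included, we find
\[
\tau_{(x,y)}=\frac{\sin\theta_x}{\cos\frac{\theta_x+\theta_y}2}=\frac1{R_x|w_{(u,v)}|}\quad(x\neq r),\qquad
\tau_{(u,v)}=\frac{w_{(u,v)}}{|w_{(u,v)}|}.
\]
Each $x\in V$ has one outgoing edge in $T$, and each edge of $\Gext$ appears in exactly one of $T$ and $T^*$. The first formula therefore follows from the directed matrix-tree theorem applied to $T^*$.

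Next, write $F_j=F(z_j)$ for a function $F$ on $\mathcal P$. The form $\sum_{u,v}\cL_{\mathcal P}(u,v)F(u)\overline{F(v)}$ equals
\[
\sum_{\text{triangles}}\frac{|F_1(z_2-z_3)+F_2(z_3-z_1)+F_3(z_1-z_2)|^2}{|z_1-z_2||z_2-z_3||z_3-z_1|}+\sum_{\text{hull edges}}\frac{|F_1-F_2|^2}{|z_1-z_2|}.
\]
Indeed, a counterclockwise triangle with angle $\theta$ at $z_3$ contributes $-e^{i\theta}/|z_1-z_2|$ to the coefficient of $F_1\overline{F_2}$, and every term vanishes on constants. This proves that $\cL_{\mathcal P}$ is Hermitian positive semidefinite.

Finally, view a hull edge as a triangle with third vertex $\infty$. The resulting triangulation of the sphere is defined by empty circles, so $z\mapsto1/z$ carries that of $\mathcal P$ to that of $\mathcal P'$. If $F(0)=F'(0)=0$ and $F'(1/z)=F(z)/z$, substitution shows that corresponding terms of the two forms are equal. Taking determinants gives the second formula.
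\end{proof}

\subsection{From planar ferromagnets to tilings}\label{sec:tiling}

We now prove the existence statement of Theorem~\ref{thm:pos}. Related existence results for t-embeddings appear in \cite{KLRR,Ga}. The direct argument below ends with an angle count in the spirit of \cite{GGT}.

Take for $r$ the midpoint of $e_0$, so that spinors are functions on the corners of $G^+$. Write $c_j^0$ for the corners at $e_0$, and $X_j^0=X(c_j^0)$. The quad-graph of $G^+$ is simple, because $G^+$ has no cut vertex.

Let $K'$ be $\tilde K$ without its two rows at root edges. Since $\det\tilde K\ne0$ by Theorem~\ref{thm:dimers}, the kernel of $K'$ has dimension two. Put $[z,z']=\Im(\bar zz')$. If $\Re X,\Im X$ is a basis of this kernel, there is $\mu\neq0$ such that, for any two real rows $\ell,\ell'$,
\begin{equation}\label{eq:mu}
\det(K';\ell;\ell')=\mu\,[\ell(X),\ell'(X)].
\end{equation}
Indeed, both sides are alternating bilinear forms on the two-dimensional quotient by the row space of $K'$.

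\medskip\noindent\emph{Step 1: normalization.}
Let $Y\in\ker K'$ be real. Orthogonality of $U_e$ gives $Y_1^2+Y_3^2=Y_2^2+Y_4^2$ at each $e\in E$. Summing over $E$ gives the same relation at $e_0$. If $Y_2^0=Y_4^0=0$, then all four values at $e_0$ vanish, so $\tilde KY=0$ and $Y=0$.

There is thus a unique complex solution $X$ with $X_2^0=1$ and $X_4^0=i$. The pair $(X_1^0,X_3^0)$ is the image of $(1,i)$ by a real orthogonal matrix, so $|X_1^0|=1$ and $X_3^0=\pm iX_1^0$.

\medskip\noindent\emph{Step 2: $W_e:=|[X_2,X_4]|=|[X_1,X_3]|$ is nonzero for each $e\in E$.}
By \eqref{eq:mu}, we must show that $K'$ without the columns $c_2,c_4$ has nonzero determinant.

The matrix $\tilde K$ is a Kasteleyn matrix of $(G^+)^Q$, with $J_{e_0}=0$. Our minor is a signed count of perfect matchings after removing two vertices from the face of $e_0$ and two from the face of $e$. A cycle in the superposition of two matchings cannot separate either pair, so it encloses an even number of vertices of $(G^+)^Q$. By Kasteleyn's argument \cite{Ka}, all terms have the same sign.

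A nonzero term is given by two arc-disjoint directed paths from $e$ to $e_0$ in the medial graph, completed by diagonal entries. If there were no such paths, Menger's theorem would give a cut with one outgoing arc. In-degrees equal out-degrees, so this cut would also have exactly one incoming arc. Its dual would be a cycle of length two in the quad-graph, which is impossible.

In particular $X$ vanishes nowhere. This also proves case 3 of Proposition~\ref{prop:exist}: use two root edges with distinct endpoints as above, and keep $X$ constant across the others.

\medskip\noindent\emph{Step 3: the angles.}
Let $\theta\in(-\pi,\pi]$ be $\Re\alpha$ modulo $2\pi$. By Step 2, at each edge of $G$ the function $X$ is the image of the rhombus solution by an invertible real linear map of $\CC$. Such a map sends a monotone half-turn to a monotone half-turn. So the four angles $\theta$ at an edge are nonzero, have the same sign, and sum to $\pm\pi$. In total, $\sum|\theta|=\pi|E|$.

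Divide the angles into $|E|$ groups: one for each inner vertex, and one for the four outer vertices together. The sum in each inner group is $\pi$ modulo $2\pi$. By subtraction, the same holds for the last group. Each group thus contributes at least $\pi$ to $\sum|\theta|$, hence exactly $\pi$, and its angles have a common sign.

As $G$ is connected, all angles have the same sign. Conjugating $X$ if necessary, they are positive and sum to $\pi$ in each group.

\medskip\noindent\emph{Step 4: the tiling.}
Since $X_1^2+X_3^2=X_2^2+X_4^2$ at each edge, we can place the vertices of the quad-graph so that $u-x=X(xu)^2$.

The relation $p_x+p_u=1$ and the law of sines give \eqref{eq:sines}. As $\tan^2\vt_e=|p_up_v/(p_xp_y)|$, they also give \eqref{eq:J}. The ratios of the $X_j^2$ are therefore those computed in Section~\ref{sec:geom} for the tangential quadrilateral with half-angles $\theta$. So each quadrangle is a counterclockwise similar copy of that quadrilateral.

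By Step 1 the outer boundary is a rhombus. Its winding number about a generic point is the number of quadrilaterals containing that point. Hence the quadrilaterals tile it. \qed

\section{From the Kasteleyn matrix to bipolar orientations}\label{sec:bipolar}

Consider a tiling as in Theorem~\ref{thm:pos}, scaled so that the rhombus has side one. Let $X$ be its spinor from Section~\ref{sec:geom}, and keep the notation $K'$, $\mu$, $W_e$ of Section~\ref{sec:tiling}. Both root edges have half-angle $\pi-\Theta$, so
\[
X_2^0=-e^{-i\Theta}X_1^0,\qquad X_4^0=-e^{-i\Theta}X_3^0,\qquad X_3^0=\pm iX_1^0 .
\]
Thus $|[X_1^0,X_4^0]|=|[X_2^0,X_3^0]|=\cos\Theta>0$, and \eqref{eq:mu} gives
\begin{equation}\label{eq:detKmu}
\det K=|\mu|\,\bigl|[X_1^0-X_2^0,X_3^0-X_4^0]\bigr|=2(1+\cos\Theta)\,|\mu| .
\end{equation}

\subsection{A rigidity matrix}

Let $H$ range over complex functions on the vertices of the quad-graph of $G^+$ that vanish at $x_0$ and $y_0$. Define a real linear map $R$ by
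\[
(RH)(c)=[X(c),H(u)-H(x)],\qquad c=xu .
\]
It is square, of size $2|E|+2$. The next lemma integrates a product of two spinors, as in the theory of s-embeddings \cite{Ch}. It is akin to the T-duality of \cite{Ga}.

\begin{lem}\label{lem:R}
We have $|\det R|=|\mu|\cos^2\Theta\prod_{e\in E}W_e$.
\end{lem}

\begin{proof}
For a real function $Y$ on corners, put $\Phi(H,Y)(c)=H(u)-H(x)-X(c)Y(c)\in\CC$. This real linear map is square, and we compute its determinant in two ways.

First, at the corner $c$ use the coordinates $z\mapsto\bigl([X(c),z],\Re(z/X(c))\bigr)$, which have determinant $\pm1$. Then $Y$ appears only in the second coordinates, with matrix $-I$. Hence $|\det\Phi|=|\det R|$.

Second, identify $x_0$ with $y_0$. The quad-graph becomes a planar graph whose faces are the $|E|$ quadrangles and two digons, one at $u_0$ and one at $v_0$. Choose a spanning tree of this graph. Replace the coordinates outside the tree by the circulations around all faces but the digon at $v_0$. This change of coordinates is triangular along the dual tree, with determinant $\pm1$.

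The function $H$ drops out of the circulations, and is mapped to the tree coordinates with determinant $\pm1$. So $|\det\Phi|$ is the absolute determinant of the map from $Y$ to the circulations of $XY$. By orthogonality of $U_e$, the circulation at $e$ is, up to sign,
\[
X_1Y_1+X_3Y_3-X_2Y_2-X_4Y_4=X_1\,(K'Y)(c_1)+X_3\,(K'Y)(c_3).
\]
At the digon it is $X_1^0Y_1^0-X_4^0Y_4^0$. Writing $\delta_c$ for evaluation at $c$, we obtain
\[
|\det\Phi|=\Bigl(\prod_eW_e\Bigr)\cos\Theta\;\bigl|\det(K';\delta_{c_1^0};\delta_{c_4^0})\bigr|.
\]
By \eqref{eq:mu}, the last factor is $|\mu|\cos\Theta$.
\end{proof}

\subsection{Expansion over orientations}

Expand $\det R$ along the pairs of columns attached to the vertices, as is classical for rigidity matrices \cite{WW}. A nonzero term assigns each corner to one of its ends, so that each vertex $a\neq x_0,y_0$ receives two corners $c_a,c_a'$. Directing these corners away from $a$ gives a \emph{$2$-orientation} of the quad-graph. Up to a global sign, the term is
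\[
\operatorname{sgn}(\sigma)\prod_a[X(c_a),X(c_a')],
\]
where the permutation $\sigma$ lists the corners as $(c_a,c_a')_a$. The four outer corners must be assigned to $u_0$ and $v_0$, and contribute a fixed factor of modulus $\cos^2\Theta$.

We use the following bijection of de Fraysseix, Ossona de Mendez and Rosenstiehl \cite{FOR}. In a bipolar orientation, each vertex other than $x_0,y_0$ has exactly two corners separating incoming from outgoing edges. Each bounded face has exactly two corners separating clockwise from counterclockwise edges. Taking these as $c_a,c_a'$ is a bijection onto $2$-orientations. At an inner vertex we then have $\theta_a(\cO)\in(0,\pi)$, and
\begin{equation}\label{eq:bracket}
|[X(c_a),X(c_a')]|=|X(c_a)|\,|X(c_a')|\sin\theta_a(\cO).
\end{equation}

\begin{lem}\label{lem:sign}
All terms of the expansion have the same sign.
\end{lem}

\begin{proof}
Two $2$-orientations differ by reversing edge-disjoint simple directed cycles, so consider one such reversal. The cycle $\gamma$ visits only inner vertices. Let it have length $2m$, and enclose $n$ vertices, $k$ edges and $f$ quadrangles. From $4f=2k+2m$ and $n-k+f=1$ we get
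\[
f=n+m-1,\qquad k=2n+m-2 .
\]

At $a\in\gamma$, the outgoing corner $c_a$ on $\gamma$ is replaced by the incoming one $\hat c_a$. This multiplies $\sigma$ by a cycle of length $2m$, of sign $-1$.

Let $\eta_a$ be the product of the signs $\eps$ of the turns around $a$ inside $\gamma$. Transported around $a$ with these signs, $X$ rotates monotonically, by $\pi$ over a full turn. Hence $\eta_a[X(\hat c_a),X(c_a')]$ and $[X(c_a),X(c_a')]$ have opposite signs exactly when $c_a'$ lies inside $\gamma$. This happens for $k-2n=m-2$ vertices of $\gamma$.

Finally, multiplying the conditions on $\eps$ over the enclosed quadrangles and vertices gives $\prod_a\eta_a=(-1)^{f+n}=(-1)^{m-1}$. The total change of sign is $(-1)(-1)^{m-2}(-1)^{m-1}=1$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:pos}}

Let $\Pi=\prod_c|X(c)|$; the four outer corners contribute $1$. Each corner is assigned to exactly one vertex, so Lemma~\ref{lem:sign} and \eqref{eq:bracket} give
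\[
|\det R|=\Pi\cos^2\Theta\sum_\cO\prod_{a\text{ inner}}\sin\theta_a(\cO).
\]
By \eqref{eq:prop}, $W_e\cos\vt_e$ equals both $|[X_1,X_4]|=|X_1X_4|\sin\theta_u$ and $|[X_2,X_3]|=|X_2X_3|\sin\theta_v$. Hence $W_e\cos\vt_e=n_e|X_1X_2X_3X_4|^{1/2}$, and $\prod_eW_e=\Pi\prod_e(n_e/\cos\vt_e)$. Lemma~\ref{lem:R} now yields
\[
|\mu|=\prod_{e\in E}\frac{\cos\vt_e}{n_e}\ \sum_\cO\prod_{a\text{ inner}}\sin\theta_a(\cO).
\]
Substituting in \eqref{eq:detKmu} and Theorem~\ref{thm:dimers} proves the formula. \qed

\section{The obstruction to positive boundary weights}\label{sec:nogo}

We prove Theorem~\ref{thm:nogo} by showing that, on a suitably oriented strip, the two free energies have finite-width corrections of incompatible signs.

Fix a positive local rule. Let $\Delta$ be minus the generator of the random walk on the dual of $\Gext$ with jump rates $\tau_{(u,v)}/\tau_e$, where $e$ is the edge dual to $uv$. By the directed matrix-tree theorem,
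\begin{equation}\label{eq:walk}
\Zt(\Gext,\tau)=\Bigl(\prod_e\tau_e\Bigr)\det\Delta^{(s)} .
\end{equation}

\subsection{Choice of a strip}

Call \emph{collar} of a side a fixed number of rows of dual vertices along it. We take this number large enough that, far from the other sides, all edges with an endpoint outside the collar have rate $1$.

Consider a half-plane with outer normal $e^{i\psi}$, and start the walk on the innermost row of the collar. Its counterclockwise displacement along the side, on leaving the collar, has exponential tails. Its mean $\delta(\psi)$ is continuous and $2\pi$-periodic. By the intermediate value theorem, there is $\psi$ with $\delta(\psi)=\delta(\psi+\pi)$.

Take rectangles with $L$ rows and $M$ columns, whose long sides have these two normals. Fix $L$ large, and measure displacements along both long sides in the same direction. Their characteristic functions then satisfy
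\[
|\varphi_j(k)|\le1,\qquad\varphi_1(k)=1+i\delta k+O(k^2),\qquad\varphi_2(k)=1-i\delta k+O(k^2).
\]

On the infinite strip, the Fourier transform of $\Delta$ is a tridiagonal matrix $\Delta_L(k)$, for $k\in[-\pi,\pi]$. Its two collar blocks $D_1(k),D_2(k)$ come from killed walks, so they are invertible for all $k$. They do not depend on $L$.

Let $n$ be the number of remaining rows, and define $\lambda\geq1$ by $\lambda+\lambda^{-1}=4-2\cos k$, so that $\lambda=1+|k|+O(k^2)$. The Schur complement of the collars has off-diagonal entries $-1$ and diagonal entries $\lambda+\lambda^{-1}$, with $\varphi_1$ subtracted from the first and $\varphi_2$ from the last. The three-term recurrence gives, for $k\neq0$,
\begin{equation}\label{eq:symbol}
\det\Delta_L(k)=\det D_1\det D_2\,\frac{\lambda^{n-1}(\lambda-\varphi_1)(\lambda-\varphi_2)}{\lambda-\lambda^{-1}}\,\bigl(1-\beta\lambda^{-2n}\bigr),\qquad
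\beta=\prod_{j=1}^2\frac{1-\lambda\varphi_j}{\lambda-\varphi_j}.
\end{equation}
Here $|\beta|\le1$, because $|\varphi_j|\le1\le\lambda$. Also $\beta\to1$ as $k\to0$, because the two means are opposite. Finally, \eqref{eq:symbol} shows that $|\det\Delta_L(k)|\ge ck^2$ for some $c>0$.

\subsection{Free energy of the strip}

\begin{lem}\label{lem:strip}
For any choice of roots $s$,
\[
\lim_{M\to\infty}\frac1M\log\det\Delta^{(s)}=\frac1{2\pi}\int_{-\pi}^\pi\log|\det\Delta_L(k)|\,dk .
\]
\end{lem}

\begin{proof}
Constants may depend on $L$. Let $\Delta'$ be the operator of the strip with antiperiodic boundary conditions of period $M$. Its Fourier blocks are the $\Delta_L(k)$ with $k$ an odd multiple of $\pi/M$. By the bound $|\det\Delta_L(k)|\geq ck^2$, the Riemann sums $\frac1M\log|\det\Delta'|$ converge to the integral, and the inverse of $\Delta'$ has entries $O(M^2)$.

The entries of the inverse of $\Delta^{(s)}$ are nonnegative, and its row sums are the mean hitting times of $s$. We claim that these are $O(M^3)$.

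Since the two mean displacements are opposite, the strip carries a harmonic function $h$ equal to the column index plus a function of the row. Indeed, take the latter linear between the collars, with slope $\delta$ towards the first collar, and extend $h$ harmonically into the collars.

Away from the two ends of the rectangle, $h$ of the walk is a martingale with bounded jumps, whose variance grows at a rate bounded below. By optional stopping, the walk reaches an end in mean time $O(M^2)$. From either end, it reaches the other before returning with probability at least $c/M$. Each crossing passes at bounded distance from $s$, and from there the walk hits $s$ within unit time with probability bounded below. This proves the claim.

After padding with identity blocks, $\Delta^{(s)}$ and $\Delta'$ differ in a bounded number of bounded entries. Both inverses have polynomially bounded entries. So the ratio of the two determinants and its reciprocal are polynomially bounded in $M$.
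\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:nogo}}

By \eqref{eq:walk}, \eqref{eq:symbol} and Lemma~\ref{lem:strip}, there are constants $a,b$ such that, for large $L$,
\[
\lim_{M\to\infty}\frac1M\log\bigl(2^{|V|}\Zt\bigr)=aL+b+\zeta_L,\qquad
\zeta_L=\frac1{2\pi}\int_{-\pi}^\pi\log\bigl|1-\beta\lambda^{-2n}\bigr|\,dk .
\]
By dominated convergence, $\zeta_L\to0$.

On a fixed neighborhood of $k=0$ we have $\Re\beta\ge\frac34$. Since $\log|1-z|\le-\Re z+\frac12|z|^2$, the integrand there is at most $-\frac14\lambda^{-2n}$, which contributes at most $-c/n$. Elsewhere the integrand is exponentially small in $n$. Hence $\zeta_L<0$ for large $L$.

On the Ising side, $\Zi=\langle\omega,\mathcal T^{L-1}\omega\rangle$, where the row-to-row transfer matrix $\mathcal T$ is symmetric and positive definite, and the vector $\omega$ does not depend on $L$. So $\log\Zi$ is convex in $L$ for each $M$. If the identity held, $\zeta_L$ would be a convex sequence tending to $0$, and therefore nonnegative. This is a contradiction. \qed

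\end{document}
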